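\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[noend,noline,linesnumbered,ruled]{algorithm2e}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\LCP}{\mathrm{op\mbox{-}LCP}}
\newcommand{\Shifts}{\mathit{Shifts}}
\newcommand{\Sq}{\mathit{Sq}}
\newcommand{\win}[1]{\langle #1\rangle}
\setlist{noitemsep}

\title{Order-Preserving Periods by Shorter Arguments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gourdel, Kociumaka, Radoszewski, Rytter, Shur, and Wale\'n gave fast
algorithms for the full, initial, general, and sliding periods of a string in
the order-preserving model. We prove all five of their bounds again, more
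simply. The largest gain is in the hardest case, that of sliding periods. We
compute them by one scan that keeps a list of candidates and makes fewer than
$5n/2$ equivalence tests. Its correctness comes from a four-step chain of
equivalences and needs no periodicity lemma. We also give a direct algorithm
for general periods and a short proof of the periodicity theorem for coprime
periods.
\end{abstract}

\section{Introduction}

In the \emph{order-preserving model} (\emph{op-model}), two sequences of
numbers match when their elements are ordered in the same way. The model suits
time series, where a trend may recur while the values drift. A series that
repeats its trend at regular intervals is periodic in this model. There are
several notions of a period, depending on how the observed fragment is aligned
with the repetitions. Gourdel et al.~\cite{G} showed how to compute each of
them in linear or nearly linear time. This paper gives simpler proofs of their
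results.

\paragraph{Order-preserving model.}
Strings $X,Y$ of equal length are \emph{equivalent}, written $X\approx Y$, if
$X[a]<X[b]\Leftrightarrow Y[a]<Y[b]$ for all positions $a,b$. This equivalence
relation is \emph{hereditary}: corresponding factors of equivalent strings are
equivalent. The input is a string $S=S[0]\cdots S[n-1]$ with $n\ge3$. As
in~\cite{G}, its letters are integers bounded by a polynomial in $n$. We write
$[a..b)$ for $\{a,\dots,b-1\}$ and $S[a..b)$ for the factor at these positions.

\paragraph{Periods in the op-model.}
Let $0\le s<p<n$. Cut $S$ into \emph{blocks} before each position congruent to
$s$ modulo $p$. We call $p$ an \emph{op-period} with \emph{shift} $s$, written
$(p,s)$, if there is a string $V$ of length $p$ such that every complete block
is equivalent to $V$, a shorter first block is equivalent to a suffix of $V$,
and a shorter last block is equivalent to a prefix of $V$. Let $\Shifts_p$ be
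the set of all such $s$. An op-period $p$ is
\begin{itemize}
\item \emph{initial} if $0\in\Shifts_p$;
\item \emph{full} if it is initial and $p\mid n$;
\item \emph{sliding} if $\Shifts_p=[0..p)$.
\end{itemize}

\paragraph{Previous work.}
Pattern matching in the op-model goes back to Kim et al.~\cite{Kim} and Kubica
et al.~\cite{Kubica}. Crochemore et al.~\cite{Index} built a suffix tree for
the model and used it to find squares. Matsuoka et al.~\cite{SCER} defined
initial and sliding periods for every hereditary equivalence and extended the
lemma of Fine and Wilf~\cite{FW} to them. The algorithms for op-periods are due
to Gourdel et al.~\cite{G}, and we are not aware of a later simplification.
Subsequent work on repetitions in the model includes the study of squares by
Gawrychowski, Ghazawi, and Landau~\cite{GGL}.

\paragraph{Our results.}
The main result of~\cite{G} consists of five bounds, which we prove as
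Theorems~\ref{t:initial}--\ref{t:sliding}. One can compute:
\begin{itemize}
\item all initial op-periods in $O(n\log\log n)$ time;
\item all full op-periods in $O(n)$ time;
\item the smallest initial op-period greater than $1$ in $O(n)$ time;
\item all sets $\Shifts_p$, as unions of $O(n\log n)$ intervals in total, in
      $O(n\log n)$ time and space;
\item all sliding op-periods in $O(n)$ space and $O(n\log\log n)$ expected or
      $O(n\log^2\log n/\log\log\log n)$ worst-case time.
\end{itemize}
We also recover the periodicity theorem for coprime op-periods
\cite[Theorem~3]{G}. No statement of~\cite{G} is assumed. The only facts about
the op-model that we import are two earlier data structures, which \cite{G}
uses as well.

The new idea concerns sliding op-periods. In~\cite{G} they take six lemmas and
two algorithms, involving a two-dimensional table of periods, the Fine--Wilf
lemma, the Knuth--Morris--Pratt algorithm, and a potential function. We instead
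scan the \emph{centers} of squares from left to right. Once two candidates pass
the test at a center, all smaller candidates pass it too, so they need not be
tested (Lemma~\ref{l:center}).

The other gains are smaller. For general op-periods, one counter replaces the
interval operations of~\cite{G} and its appeal to an algorithm for
non-extendible squares. For coprime op-periods and the smallest initial
op-period, we keep the strategy of~\cite{G} but need neither periodicity graphs
nor the periodicity lemma of~\cite{SCER}. The arguments for all initial and all
full op-periods were already short. They are essentially those of~\cite{G},
with a direct computation in place of a gcd data structure.

\paragraph{Structure of the paper.}
Section~\ref{s:comb} contains the combinatorics and Section~\ref{s:tools} the
data structures. Sections~\ref{s:initial}--\ref{s:sliding} treat initial and
full op-periods, the smallest initial op-period, general op-periods, and
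sliding op-periods. A reader interested only in the last of these needs just
Observation~\ref{o:bad}, Lemma~\ref{l:center}, Fact~\ref{f:tree}, and
Section~\ref{s:sliding}.

\section{Combinatorics of Op-Periods and Op-Squares}\label{s:comb}

\subsection{Notation}

For $1\le p<n$ and any integer $i$, let $W_i=[i..i+p)\cap[0..n-p)$. Call $i$
\emph{$p$-good} if $S[W_i]\approx S[W_i+p]$, and \emph{$p$-bad} otherwise. In
particular, $i$ is good if $W_i$ is empty. The following is the working
description of op-periods in \cite[Section~6]{G}, in a different notation.

\begin{observation}\label{o:bad}
$s\in\Shifts_p$ if and only if every $i\equiv s\pmod p$ is $p$-good.
\end{observation}
\begin{proof}
The condition says that consecutive blocks are equivalent on their common
offsets, so it is necessary. Conversely, if there is a complete block, it
serves as $V$. Otherwise there are just two blocks, and they order their common
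offsets in the same way. Merging the two orders along the common offsets
gives~$V$.
\end{proof}

The \emph{trace} of $S$ is the sequence $X[a]=\operatorname{sgn}(S[a]-S[a-1])$
for $1\le a<n$. For an op-period $(p,s)$, heredity gives
\begin{equation}\label{e:trace}
X[a]=X[b]\qquad\text{whenever } a\equiv b\not\equiv s \pmod p.
\end{equation}
A string is \emph{strictly monotone} if its trace is constant. An op-period
$(p,s)$ is \emph{strictly monotone} if $V$ can be chosen strictly monotone,
that is, if $X$ is constant on the positions $a\not\equiv s\pmod p$. A
\emph{synchronization point} of op-periods $(p,i)$ and $(q,j)$ is a position
$k\in[1..n)$ with $k\equiv i\pmod p$ and $k\equiv j\pmod q$. If there is one,
the op-periods are \emph{synchronized}.

\subsection{Coprime Op-Periods}

As in~\cite{G}, we walk through the residues modulo $q$ in steps of $p$. The
residue $j$ is left out from the start, so only one step needs attention.

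\begin{theorem}\label{t:coprime}
Let $(p,i)$ and $(q,j)$ be op-periods of $S$ with $p>q>1$, $\gcd(p,q)=1$, and
$n>p+q$. Suppose that $p$ is initial, or the op-periods are synchronized, or
$n>p+2q$. Then:
\begin{enumerate}[label={\rm(\arabic*)}]
\item $(q,j)$ is strictly monotone;
\item if $n>2p$, then $X$ is constant outside the synchronization points.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The conclusion does not involve $i$, so if $p$ is initial we take $i=0$.
By~\eqref{e:trace}, $X$ has a single value $\sigma_r$ on each residue class
$r\not\equiv j\pmod q$. These classes are $j+p,\,j+2p,\dots,j+(q-1)p$. Hence it
suffices to show $\sigma_r=\sigma_{r+p}$ when $r,r+p\not\equiv j\pmod q$.

Choose $a\in\{1,\dots,q\}$ with $a\equiv r\pmod q$. Then $a+p<n$. If $a\ne i$,
then $X[a]=X[a+p]$ and we are done. Otherwise $i=a\ne0$, so $n>p+2q$ or there
is a synchronization point $k$. Such a $k$ is neither $a$ nor $a+p$, so
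$k\ge a+2p$. In both cases $a+q+p<n$. Since $a+q\not\equiv i\pmod p$, we get
$X[a+q]=X[a+q+p]$.

(2) Let $a\equiv j\pmod q$ and $a\not\equiv i\pmod p$. As $n>2p$, one of
$a\pm p$ lies in $[1..n)$. This position carries the symbol $X[a]$ and is not
congruent to $j$ modulo $q$. So $X[a]$ is the common value found in~(1).
\end{proof}

The next corollary is \cite[Theorem~3]{G}, with its six cases grouped into four.

\begin{corollary}
Let $(p,i)$ and $(q,j)$ be op-periods of $S$ with $p>q>1$ and $\gcd(p,q)=1$.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $n>pq$, then $pq$ is a strictly monotone op-period of $S$.
\item If $2p<n\le pq$ and the op-periods are synchronized, then $S$ is a
concatenation of two strings that are strictly monotone in the same direction.
\item If $p+q<n\le2p$, and the op-periods are synchronized or $p$ is initial,
then $(q,j)$ is strictly monotone.
\item If $n>2p$, the op-periods are not synchronized, and $n>p+2q$ or $p$ is
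initial, then $S$ is strictly monotone.
\end{enumerate}
\end{corollary}
\begin{proof}
Item (c) follows from Theorem~\ref{t:coprime}(1), and the rest from
Theorem~\ref{t:coprime}(2). Indeed, the synchronization points are the members
of one residue class modulo $pq$ that lie in $[1..n)$. There is at least one in
(a), where also $n>pq\ge2p$. There is exactly one in (b), and none in (d).
\end{proof}

\subsection{Op-Squares with a Common Center}

We write $\Sq(p,c)$ if $p\le c\le n-p$ and $S[c-p..c)\approx S[c..c+p)$. In
words, $S$ has an \emph{op-square} of half-length $p$ centered at $c$. Two
op-squares with a common \emph{start} are known to yield a repetition at the
difference of their half-lengths~\cite{GGL}. We need a statement of the same
kind for a common center.

\begin{lemma}\label{l:center}
Let $1\le p\le q<r$ and $d=r-q$. If $\Sq(q,c)$, $\Sq(r,c)$, and $\Sq(q,c-d)$
hold, then $\Sq(p,c)\Leftrightarrow\Sq(p,c-d)$.
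\end{lemma}
\begin{proof}
Write $\win{a}=S[a..a+p)$. By heredity, $\Sq(m,z)$ with $m\ge p$ implies
$\win{a}\approx\win{a+m}$ for $z-m\le a\le z-p$. Therefore
\begin{align*}
\win{c-p}&\approx\win{c-p+q}&&\text{by $\Sq(q,c)$ with $a=c-p$,}\\
\win{c-p+q}&\approx\win{c-d-p}&&\text{by $\Sq(r,c)$ with $a=c-d-p$,}\\
\win{c}&\approx\win{c-r}&&\text{by $\Sq(r,c)$ with $a=c-r$,}\\
\win{c-r}&\approx\win{c-d}&&\text{by $\Sq(q,c-d)$ with $a=c-r$.}
\end{align*}
Thus the factors of length $2p$ centered at $c$ and at $c-d$ have equivalent
left halves and equivalent right halves.
\end{proof}

\section{Algorithmic Tools}\label{s:tools}

Let $\LCP(a,b)$ be the largest $k\le n-\max(a,b)$ with
$S[a..a+k)\approx S[b..b+k)$.

\subsection{Prefix Table}

\begin{fact}[\cite{Kubica}; see also \cite{Index}]\label{f:extend}
After $O(n)$-time preprocessing of $S$, the following query takes $O(1)$ time:
given $a,k$ with $a+k<n$ and $S[0..k)\approx S[a..a+k)$, decide whether
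$S[0..k+1)\approx S[a..a+k+1)$.
\end{fact}

For $1\le a<n$, put $Z[a]=\LCP(0,a)$. Let $Z'[a]=\infty$ if $Z[a]=n-a$, and
$Z'[a]=Z[a]$ otherwise. Comparing each block with the first one gives:

\begin{observation}\label{o:init}
An integer $p\in[1..n)$ is an initial op-period if and only if $Z'[a]\ge p$ for
all multiples $a\in[1..n)$ of $p$.
\end{observation}

The textbook algorithm for prefix tables carries over to the op-model, as noted
in \cite{Hasan,G}.

\begin{lemma}\label{l:Z}
The tables $Z$ and $Z'$ can be computed in $O(n)$ time.
\end{lemma}
\begin{proof}
Process $a=1,2,\dots$, keeping the earlier position $l$ with the largest
$r=l+Z[l]$ (initially $r=1$). If $a<r$, then $S[a..r)\approx S[a-l..r-l)$, so
$\min(Z[a],r-a)=\min(Z[a-l],r-a)$. This determines $Z[a]$ if $Z[a-l]<r-a$. In
all other cases we have a match of length $\max(r-a,0)$ and extend it using
Fact~\ref{f:extend}. Every successful extension increases $r$, and at most one
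extension fails for each $a$.
\end{proof}

\subsection{Op-Suffix Tree}

We use the incomplete op-suffix tree, without its edge labels.

\begin{fact}[\cite{Index}]\label{f:tree}
In $O(n)$ space and $O(n\log\log n)$ expected or
$O(n\log^2\log n/\log\log\log n)$ worst-case time, one can build a rooted tree
with leaves $0,\dots,n-1$ and the following properties. Every internal node has
at least two children and stores an integer, called its \emph{depth}. The
lowest common ancestor of leaves $a\ne b$ has depth $\LCP(a,b)$.
\end{fact}

Lowest common ancestors can be found in $O(1)$ time after linear
preprocessing~\cite{HT}. So, given the tree, we can test any two factors of $S$
for equivalence in $O(1)$ time.

\section{Computing Initial and Full Op-Periods}\label{s:initial}

By Observation~\ref{o:init}, it suffices to find the minimum of $Z'$ over the
multiples of each candidate. Both proofs follow~\cite{G}.

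\begin{theorem}\label{t:initial}
The initial op-periods of $S$ can be listed in $O(n\log\log n)$ time.
\end{theorem}
\begin{proof}
Start with $T=Z'$. For each prime $\ell<n$, and for $a$ from
$\lfloor(n-1)/\ell\rfloor$ down to $1$, set $T[a]:=\min(T[a],T[a\ell])$. After
each prime, $T[a]$ is the minimum of $Z'[am]$ over those $m$ with $am<n$ whose
prime factors have all been processed. At the end we report each $p$ with
$T[p]\ge p$. The updates and the sieve that lists the primes take
$O(\sum_\ell n/\ell)=O(n\log\log n)$ time.
\end{proof}

\begin{theorem}\label{t:full}
The full op-periods of $S$ can be listed in $O(n)$ time.
\end{theorem}
\begin{proof}
We first tabulate $\gcd(a,n)$ for $a\in[0..n)$. Start from the table for $m=1$
and multiply $m$ by the prime factors $\ell$ of $n$, one at a time. If
$g=\gcd(a\bmod m,\,m)$, then $\gcd(a,m\ell)$ is $g\ell$ when $g\ell\mid a$, and
$g$ otherwise. The tables have total size at most $2n$.

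Next, for each $d\mid n$, compute $M[d]=\min\{Z'[a]:\gcd(a,n)=d\}$, where
$\min\emptyset=\infty$. A divisor $p<n$ of $n$ divides $a$ exactly when it
divides $\gcd(a,n)$. So $p$ is full if and only if $M[d]\ge p$ for all $d$ with
$p\mid d\mid n$. There are at most $2\sqrt n$ divisors, hence $O(n)$ pairs
$(p,d)$ to check.
\end{proof}

\section{Computing the Smallest Non-Trivial Initial Op-Period}\label{s:smallest}

As in~\cite{G}, we handle monotone op-periods first and then let each failed
candidate rule out the candidates just above it. Call a position $a$ a
\emph{break} if $X[a]\ne X[1]$.

\begin{theorem}\label{t:smallest}
In $O(n)$ time one can find the smallest initial op-period $p>1$ of $S$, or
report that there is none.
\end{theorem}
\begin{proof}
If there is no break, the answer is $2$. Otherwise let $t$ be the first break,
so that $S[0..t)$ is the longest strictly monotone prefix. An integer $q$ with
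$2\le q\le t$ is an initial op-period exactly when it divides every break. We
compute the gcd $g$ of the breaks. This takes $O(n)$ time, since the running
gcd changes at most $\log_2 n$ times. If $g>1$, the answer is the least divisor
of $g$ greater than $1$.

If $g=1$, set $q:=t+1$ and repeat the following while $q<n$. Find the first
multiple $a$ of $q$ with $Z'[a]<q$. If there is none, return $q$. Otherwise
replace $q$ by $q'=\max(q+1,\,a-q)$.

Suppose that a step skips the answer $p$, so that $q<p<a-q$. Then $p$ and $q$
are initial op-periods of $S[0..a)$, and $a>p+q$. Let $d=\gcd(p,q)$.
\begin{itemize}
\item If $d=1$, Theorem~\ref{t:coprime}(1) shows that $S[0..q)$ is strictly
monotone. This contradicts $q>t$.
\item If $d>1$, cut $S[0..p+q)$ into pieces of length $d$. Their equivalence
classes form an ordinary string of length $p/d+q/d$ with the coprime periods
$p/d$ and $q/d$. Such a string is constant by the Fine--Wilf lemma~\cite{FW}.
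So the pieces of $S[0..p)$ are all equivalent. Since $p$ is an initial
op-period of $S$, so is $d$. This contradicts the minimality of $p$.
\end{itemize}

A failed step inspects $a/q\le(q+q')/q\le2+(q'-q)$ entries. As $q<q'\le n$,
these costs sum to $O(n)$. The successful step, if any, also costs $O(n)$.
\end{proof}

\section{Computing General Op-Periods}\label{s:general}

Call $(p,i)$ a \emph{rise} if $i$ is $p$-good and $i+1$ is $p$-bad. Call it a
\emph{fall} if $i$ is $p$-bad and $i+1$ is $p$-good. We list these pairs by
the smaller-half technique, which Stoye and Gusfield~\cite{SG} used for squares
and Crochemore et al.~\cite{Index} used for op-squares.

\begin{lemma}\label{l:rises}
All rises and falls can be listed in $O(n\log n)$ time.
\end{lemma}
\begin{proof}
Let $(p,i)$ be a rise. Then $W_{i+1}\not\subseteq W_i$, so $0\le i+p<n-p$. With
$a=\max(i,0)$, we have $W_i=[a..i+p)$ and $W_{i+1}\subseteq[a..i+p+1)$. Hence
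$\LCP(a,a+p)=i+p-a$.

If $i<0$, this gives $i=Z[p]-p$, which is one candidate for each $p$. If
$i\ge0$, the leaves $i$ and $i+p$ of the op-suffix tree lie below different
children of a node of depth $p$. At each internal node, mark one child with the
most leaves. For each node of depth $p\in[1..n)$ and each leaf $j$ below one of
its unmarked children, generate the candidates $(p,j)$ and $(p,j-p)$. This
covers every rise with $i\ge0$. A leaf lies below at most $\log_2 n$ unmarked
children, so there are $O(n\log n)$ candidates. We test each in $O(1)$ time and
remove duplicates by radix sorting.

An integer $i$ is $p$-bad in $S$ exactly when $n-2p-i$ is $p$-bad in the
reverse of $S$. So the falls of $S$ are obtained from the rises of its reverse.
\end{proof}

\begin{theorem}\label{t:general}
In $O(n\log n)$ time and space one can compute all sets $\Shifts_p$ as unions
of disjoint intervals, with $O(n\log n)$ intervals in total.
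\end{theorem}
\begin{proof}
Let $b_p(s)$ be the number of $p$-bad integers congruent to $s$ modulo $p$. By
Observation~\ref{o:bad}, $\Shifts_p=\{s\in[0..p):b_p(s)=0\}$. Moreover,
$b_p(s+1)-b_p(s)$ is the number of rises minus the number of falls $(p,i)$ with
$i\equiv s\pmod p$.

Radix sort all rises and falls by $(p,\,i\bmod p)$. For each $p$, compute
$b_p(0)$ with $O(n/p)$ tests. Then read the rises and falls of $p$ in order,
updating the counter, and output the maximal intervals on which it is zero.
Since $\sum_p n/p=O(n\log n)$, Lemma~\ref{l:rises} bounds the time, the space,
and the size of the output.
\end{proof}

\section{Computing Sliding Op-Periods}\label{s:sliding}

By Observation~\ref{o:bad}, $p$ is sliding exactly when no integer is $p$-bad.
If $p>n/2$, every $W_i$ is contained in $W_0=[0..n-p)$. If $p\le n/2$, every
$W_i$ is contained in some $W_{c-p}=[c-p..c)$ with $p\le c\le n-p$. Heredity
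now gives the following description, also used in~\cite{G}.

\begin{observation}\label{o:sliding}
An integer $p$ with $n/2<p<n$ is a sliding op-period if and only if
$S[0..n-p)\approx S[p..n)$. An integer $p$ with $1\le p\le n/2$ is a sliding
op-period if and only if $\Sq(p,c)$ holds for all $c$ with $p\le c\le n-p$.
\end{observation}

Say that $p$ is \emph{alive at} $c$ if $p\le c\le n-p$ and $\Sq(p,c')$ holds
for all $c'$ with $p\le c'\le c$. Thus $p\le n/2$ is sliding exactly when it is
alive at $n-p$. Algorithm~\ref{a:sliding} keeps the alive values in a linked
list.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Sliding Op-Periods $p\le n/2$}\label{a:sliding}
$L:=$ the empty list\;
\For{$c:=1$ \KwSty{to} $n-1$}{
  \lIf{$c\le n/2$}{insert $c$ at the front of $L$}
  scan $L$ from the front, testing $\Sq(p,c)$ and deleting each $p$ that
  fails, until two tests have succeeded or $L$ ends\;
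  \lIf{$L$ begins with $n-c$}{report $n-c$ and delete it}
}
\end{algorithm}

\begin{lemma}\label{l:invariant}
After the scan in round $c$, the list $L$ consists of the values alive at $c$,
in decreasing order.
\end{lemma}
\begin{proof}
We use induction on $c$. Just before the scan, $L$ consists of the values
$p\le\min(c,n-c)$ such that
\begin{equation}\label{e:inv}
\Sq(p,c')\ \text{ holds for all $c'$ with }p\le c'<c.
\end{equation}
Indeed, for $p=c$ the condition is void. The other such values are those alive
at $c-1$, except for $n-c+1$. That value, if alive, was the largest one and was
deleted in the previous round.

It remains to prove $\Sq(p,c)$ for each $p$ that the scan does not reach. Let
$r>q$ be the two values that passed the test, so that $p<q<r\le c$. With
$d=r-q$ we have $p<q\le c-d<c$. Hence \eqref{e:inv} gives both $\Sq(q,c-d)$ and
$\Sq(p,c-d)$. Lemma~\ref{l:center} now gives $\Sq(p,c)$.
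\end{proof}

\begin{theorem}\label{t:sliding}
The sliding op-periods of $S$ can be listed in $O(n)$ space and
$O(n\log\log n)$ expected or $O(n\log^2\log n/\log\log\log n)$ worst-case time.
\end{theorem}
\begin{proof}
By Lemma~\ref{l:invariant}, Algorithm~\ref{a:sliding} reports $p$ exactly when
$p$ is alive at $n-p$, that is, when $p\le n/2$ is sliding. At most two tests
succeed in each round. Each failed test deletes one of the $\lfloor n/2\rfloor$
inserted values. Each $p>n/2$ needs one more test, by
Observation~\ref{o:sliding}. Altogether there are at most
$2(n-1)+(n-1)$ tests, fewer than $5n/2$ of them in Algorithm~\ref{a:sliding}.
After building the tree of Fact~\ref{f:tree}, we therefore need only $O(n)$
further time and space.
\end{proof}

\begin{example}
The scan cannot stop after one success. Let $S=2\,3\,1\,2\,3\,1$. The scan at
$c=3$ starts with $L=(3,2,1)$. The value $3$ passes, but $2$ fails because
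$3\,1\not\approx2\,3$. The algorithm reports $3$ in this round and $1$ in
round~$5$.
\end{example}

\begin{remark}
Lemmas~\ref{l:center} and~\ref{l:invariant} use only that $\approx$ is a
hereditary equivalence relation. So for any relation in the framework
of~\cite{SCER}, the integers $p\le n/2$ that satisfy $\Sq(p,c)$ at every center
$c$ with $p\le c\le n-p$ can be found with fewer than $5n/2$ square tests.
\end{remark}

\end{document}
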